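\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\Zb}{\mathfrak{b}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of the $\B$-free Berry--Esseen bounds]{A short proof of the Berry--Esseen bounds\\ for the multivariate $\B$-free CLT}
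\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banna and Mai compared the Cauchy transforms of two sums of variables that are free with amalgamation and have the same covariances. They did the same for linear matrix pencils and noncommutative polynomials in such sums. We give a short proof of their bounds from the definition of freeness. Inside Lindeberg's replacement scheme, one orthogonal decomposition gives both the cancellation of the low order terms and the estimate of the remainder. It takes the place of operator-valued cumulants, and it applies to polynomials directly, so that no linearization is needed. For polynomials, the constants become explicit.
\end{abstract}

\maketitle

\section{Introduction}

In free probability over an algebra $\B$, the part of the Gaussian is played by the $\B$-valued semicircular elements: they are the limits in the operator-valued free Central Limit Theorem (CLT) of Voiculescu \cite{Voi95,Sp98}. As in the classical theory, one asks for a rate of convergence that depends on only a few moments of the summands. Banna and Mai \cite{BM} obtained such a rate. This paper gives a simpler proof of their main results.

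Let $x_1,\dots,x_n$ be selfadjoint, centered and free with amalgamation over $\B$. Put $X_n=n^{-1/2}\sum_j x_j$, and let $S_n$ be the semicircular element with the same variance. It is shown in \cite{BM} that, for $\Zb$ in the upper half-plane of $\B$,
\[
\big\|E[(\Zb-X_n)^{-1}]-E[(\Zb-S_n)^{-1}]\big\|\le \frac{1}{\sqrt n}\,\|\Im(\Zb)^{-1}\|^4A_1(x),
\]
where $A_1(x)$ involves only second and fourth moments. In the tracial case, the L\'evy distance between the two distributions is at most $1.672\,A_1(x)^{1/7}n^{-1/14}$. Both facts come from the main theorem of \cite{BM}, Theorem~\ref{thm:main} below, which compares two arbitrary free sums with matching variances. Its multivariate counterparts, Theorems~\ref{thm:pencil} and~\ref{thm:poly}, concern linear matrix pencils and noncommutative polynomials in several correlated sums.

For $\B=\C$, bounds in the Kolmogorov distance go back to Chistyakov and G\"otze \cite{CG}; see Maejima and Sakuma \cite{MaSa} for the sharp form under third moments. The operator-valued problem was first treated by Speicher \cite{Sp07} and by Mai and Speicher \cite{MS}, through the stability of the equation for the semicircular Cauchy transform. Jekel and Liu \cite{JL} used a coupling, which gives bounds in terms of operator norms. Lindeberg's method \cite{Lin} was applied to moments of free variables by Kargin \cite{Kar}, who already avoided cumulants, and by Deya and Nourdin \cite{DN}. Banna and C\'ebron \cite{BC} carried it over to resolvents, and this is the route followed in \cite{BM} and, for other independences, in \cite{ABT}.

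We keep the replacement scheme and the third order resolvent expansion of \cite{BC,BM}. We also keep the splitting of the remainder by the Cauchy--Schwarz inequality, which is due to Speicher \cite{Sp07}. The simplification lies in two steps.

The first is the use of freeness. In \cite{BM} it enters through the operator-valued moment-cumulant formula, which serves to cancel the second order terms and then to evaluate a mixed moment with seven factors, once for the conditional expectation and once for the trace. We evaluate no such moment. If $x$ is centered and free from a resolvent $R$, and $b=E[R]$, then
\[
xRxR=(xbx)R+x(R-b)xR
\]
is an orthogonal decomposition. The first summand carries the whole second order term, and Pythagoras' theorem bounds the remainder with exactly the constant of \cite{BM}. The only input is that a centered element of one algebra has zero matrix coefficients between reduced words beginning in the other. This is the familiar fact behind Voiculescu's norm inequality \cite{Voi86,Junge}.

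The second is the treatment of polynomials. In \cite[Section 7 and Appendix A]{BM}, one constructs a selfadjoint linearization, bounds its inverse by a nilpotency argument, repeats the replacement on the matrix level, and recovers the integrated estimate from the blocks of a Schur complement. All of this can be dropped. We multiply out the increment of the polynomial and cut each resulting word at three of its letters; the estimate for sums then applies as it stands. That Taylor expansions should extend the method beyond sums was suggested, in the tracial setting, in \cite[Remark 3.2]{BC}.

Section~\ref{sec:prelim} collects notation and standard facts. The results are stated in Sections~\ref{sec:opval} and~\ref{sec:multi}, with the theorem numbers they have in \cite{BM}. Section~\ref{sec:lemmas} contains the key lemma, and the proofs are completed in Sections~\ref{sec:proof} and~\ref{sec:proofpoly}. Appendix~\ref{sec:levy} recalls how to pass to the L\'evy distance. No result of \cite{BM} is used in the proofs.

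\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Operator-valued probability spaces}

An \emph{operator-valued $C^*$-probability space} $(\A,E,\B)$ is a unital inclusion $\B\subseteq\A$ of $C^*$-algebras together with a positive unital $\B$-bimodule map $E:\A\to\B$. We call $a$ \emph{centered} if $E[a]=0$, and write $a^\circ=a-E[a]$. In the \emph{$W^*$-case}, $\A$ and $\B$ are von Neumann algebras and $\A$ has a faithful normal tracial state $\varphi$ with $\varphi\circ E=\varphi$. We then put $\|a\|_{L^r}=\varphi(|a|^r)^{1/r}$. Faithfulness and normality will play no role.

Throughout, $\Phi$ stands for $E$ or, in the $W^*$-case, for either of $E$ and $\varphi$. We set
\[
\|a\|_\Phi=\|\Phi[a^*a]\|^{1/2}.
\]
The Cauchy--Schwarz inequality \cite[Proposition 1.1]{Lance} and positivity give
\begin{equation}\label{eq:CS}
\|\Phi[ac]\|\le\|a^*\|_\Phi\|c\|_\Phi,\qquad \|ac\|_\Phi\le\|a\|\,\|c\|_\Phi,\qquad \|a\|_\Phi\le\|a\|.
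\end{equation}
For a tracial state we also have H\"older's inequality \cite{FK}, in the form
\begin{equation}\label{eq:Holder}
|\varphi[a_0s_0a_1s_1a_2s_2a_3]|\le\prod_{i=0}^3\|a_i\|\prod_{i=0}^2\|s_i\|_{L^3}.
\end{equation}

\subsection{Resolvents and Cauchy transforms}

Let $\bH^+(\B)$ be the set of $\Zb\in\B$ whose imaginary part is positive and invertible. For $a=a^*\in\A$ and $\Zb\in\bH^+(\B)$, the resolvent $G_a(\Zb)=(\Zb-a)^{-1}$ exists and satisfies $\|G_a(\Zb)\|\le\|\Im(\Zb)^{-1}\|$. The Cauchy transform $E[G_a(\Zb)]$ is determined by the $\B$-valued moments of $a$: expand $E[G_a(\Zb+z)]$ for large $z\in\C^+$ and continue analytically.

In the $W^*$-case, let $\mu_a$ be the spectral distribution of $a$ under $\varphi$. The resolvent $G_a(t+i\epsilon)$ and its adjoint have the same norm $\|\cdot\|_\varphi$, and
\begin{equation}\label{eq:int}
\int_\R\|G_a(t+i\epsilon)\|_\varphi^2\,dt=\iint\frac{dt\,d\mu_a(\lambda)}{(t-\lambda)^2+\epsilon^2}=\frac{\pi}{\epsilon}.
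\end{equation}

Finally, let $h=h^*$, $R=G_a(\Zb)$ and $G=G_{a+h}(\Zb)$. Using $G=R+RhG$ once and $G=R+GhR$ twice, we get
\begin{equation}\label{eq:expansion}
G=R+RhR+RhRhR+RhGhRhR.
\end{equation}

\subsection{Freeness with amalgamation}\label{sec:free}

Subalgebras of $\A$ that contain $\B$ are \emph{free} (over $\B$) if $E[a_1\cdots a_k]=0$ whenever each $a_i$ is a centered element of one of them and neighbouring factors come from different ones. Freeness determines all mixed moments. It is preserved under grouping the algebras, taking norm closures, and passing to matrices over them.

Finitely many spaces $(\A_i,E_i,\B)$ have a \emph{reduced free product} \cite{Voi85}. This is an operator-valued $C^*$-probability space $(\hat\A,E,\B)$ with $*$-homomorphisms $\lambda_i:\A_i\to\hat\A$ that fix $\B$, satisfy $E\circ\lambda_i=E_i$, and have free ranges. If all $\varphi\circ E_i$ are traces, then so is $\varphi\circ E$ \cite{Popa}.

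\subsection{Semicircular elements}\label{sec:semi}

The following facts \cite{Sp98,Shl} are needed only to deduce the CLT. For each completely positive $\eta:\B\to\B$ there is a centered semicircular element $y$ with variance $E[yby]=\eta(b)$, and
\begin{equation}\label{eq:semi}
E[yb^*y^2by]=\eta(b^*)\eta(b)+\eta\big(b^*\eta(1)b\big).
\end{equation}
If $\eta$ is the variance of a selfadjoint element of a tracial space, then $y$ can be realized in a tracial space. A sum of free semicircular elements is semicircular, and the variances add.

\section{The operator-valued setting}\label{sec:opval}

For families $x=\{x_1,\dots,x_n\}$ and $y=\{y_1,\dots,y_n\}$ of selfadjoint elements, write $\ux_n=\sum_jx_j$ and $\uy_n=\sum_jy_j$. Let $\|x\|_{L^r}=\max_j\|x_j\|_{L^r}$ and
\[
\alpha_2(x)=\max_j\|E[x_j^2]\|,\qquad
\alpha_4(x)=\max_j\sup_{b\in\B,\ \|b\|\le1}\|E[x_jb^*x_j^2bx_j]\|.
\]
The error will be measured by
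\begin{align*}
A_1(x,y)&=\sqrt{\alpha_2(x)}\Big(\sqrt{\alpha_4(x)+\alpha_2(x)^2}+\sqrt{\alpha_4(y)+\alpha_2(x)^2}\Big),\\
A_2(x,y)&=\|x\|_{L^3}^3+\|y\|_{L^3}^3.
\end{align*}

\begin{theorem}[Banna--Mai]\label{thm:main}
Let $(\A,E,\B)$ be an operator-valued $C^*$-probability space. Suppose that each of the families $x$ and $y$ consists of centered selfadjoint elements that are free over $\B$, and that $E[x_jbx_j]=E[y_jby_j]$ for all $j$ and all $b\in\B$. Then, for $\Zb\in\bH^+(\B)$,
\begin{equation}\label{eq:main1}
\big\|E[G_{\ux_n}(\Zb)]-E[G_{\uy_n}(\Zb)]\big\|\le\|\Im(\Zb)^{-1}\|^4A_1(x,y)\,n.
\end{equation}
In the $W^*$-case, for $z\in\C^+$ and $\epsilon>0$, also
\begin{align}
\big|\varphi[G_{\ux_n}(z)]-\varphi[G_{\uy_n}(z)]\big|&\le\Im(z)^{-4}A_2(x,y)\,n,\label{eq:main2}\\
\frac1\pi\int_\R\big|\varphi[G_{\ux_n}(t+i\epsilon)]-\varphi[G_{\uy_n}(t+i\epsilon)]\big|\,dt&\le\epsilon^{-3}A_1(x,y)\,n.\label{eq:main3}
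\end{align}
The same bounds hold if one selfadjoint $b_0\in\B$ is added to both sums.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\subsection{The $\B$-free Central Limit Theorem}

Let $X_n=n^{-1/2}\sum_jx_j$, and let $S_n$ be a centered semicircular element with variance $b\mapsto n^{-1}\sum_jE[x_jbx_j]$. We write $L$ for the L\'evy distance (see Appendix~\ref{sec:levy}) and put
\[
A_1(x)=\sqrt{\alpha_2(x)}\Big(\sqrt{\alpha_4(x)+\alpha_2(x)^2}+\sqrt3\,\alpha_2(x)\Big),\quad
A_2(x)=\|x\|_{L^3}^3+\sqrt{2\alpha_2(x)}\,\|x\|_{L^2}^2.
\]

\begin{theorem}[Banna--Mai]\label{thm:clt}
If $x_1,\dots,x_n$ are selfadjoint, centered and free over $\B$, then
\[
\big\|E[G_{X_n}(\Zb)]-E[G_{S_n}(\Zb)]\big\|\le n^{-1/2}\|\Im(\Zb)^{-1}\|^4A_1(x).
\]
In the $W^*$-case, $|\varphi[G_{X_n}(z)]-\varphi[G_{S_n}(z)]|\le n^{-1/2}\Im(z)^{-4}A_2(x)$ and
\[
L(\mu_{X_n},\mu_{S_n})\le c\,A_1(x)^{1/7}n^{-1/14},\qquad c=7(9\pi)^{-3/7}<1.672.
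\]
\end{theorem}

\begin{proof}
We follow the deduction in \cite{BM}. After enlarging the space by a free product, choose free semicircular elements $y_j$ with the variances $\eta_j(b)=E[x_jbx_j]$. Then $n^{-1/2}\sum_jy_j$ is distributed as $S_n$, and \eqref{eq:semi} gives $\alpha_4(y)\le2\alpha_2(x)^2$. In the $W^*$-case, \eqref{eq:semi} and traciality give $\varphi(y_j^4)=2\varphi(\eta_j(1)^2)\le2\alpha_2(x)\|x\|_{L^2}^2$, so that
\[
\|y_j\|_{L^3}^3\le\|y_j\|_{L^2}\,\varphi(y_j^4)^{1/2}\le\sqrt{2\alpha_2(x)}\,\|x\|_{L^2}^2.
\]
The first two bounds are now Theorem~\ref{thm:main} for $n^{-1/2}x$ and $n^{-1/2}y$. With $\theta=n^{-1/2}A_1(x)$, \eqref{eq:main3} and Lemma~\ref{lem:levy} yield $L(\mu_{X_n},\mu_{S_n})\le2\sqrt{\epsilon/\pi}+\theta\epsilon^{-3}$. Take $\epsilon=(9\pi\theta^2)^{1/7}$, or let $\epsilon\to0$ if $\theta=0$.
\end{proof}

\section{The multivariate setting}\label{sec:multi}

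Now $x_j=(x_j^{(1)},\dots,x_j^{(d)})$ and $y_j=(y_j^{(1)},\dots,y_j^{(d)})$ are $d$-tuples in $\A$ whose entries need not be selfadjoint. The sums $\ux_n$ and $\uy_n$ are formed entrywise, and $\|x\|$ and $\|x\|_{L^3}$ denote maxima over all entries.

\begin{assumption}\label{A}
All entries are centered. The $*$-algebras $\B\langle x_j,x_j^*\rangle$, $1\le j\le n$, are free over $\B$, and so are the $*$-algebras $\B\langle y_j,y_j^*\rangle$. For all $j,k,\ell$, all $b\in\B$ and all $\epsilon_1,\epsilon_2\in\{1,*\}$,
\[
E\big[x_j^{(k),\epsilon_1}\,b\,x_j^{(\ell),\epsilon_2}\big]=E\big[y_j^{(k),\epsilon_1}\,b\,y_j^{(\ell),\epsilon_2}\big].
\]
\end{assumption}

For $k=2,4$, let
\[
\beta_k(x)=\sum_{\epsilon_1,\dots,\epsilon_k\in\{1,*\}}\ \max_{j,\ell_1,\dots,\ell_k}\ \sup_{b_i\in\B,\ \|b_i\|\le1}
\big\|E\big[x_j^{(\ell_1),\epsilon_1}b_1\cdots b_{k-1}x_j^{(\ell_k),\epsilon_k}\big]\big\|.
\]
Define $B_1(x,y)$ like $A_1(x,y)$, with $\beta_2,\beta_4$ in place of $\alpha_2,\alpha_4$, and put $B_2(x,y)=\|x\|_{L^3}^3+\|y\|_{L^3}^3$.

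\subsection{Linear matrix pencils}

Let $Q_0=Q_0^*,Q_1,\dots,Q_d\in M_m(\C)$ and $q=\sum_{\ell=1}^d\|Q_\ell\|$. For a $d$-tuple $a$, set
\[
g(a)=Q_0\otimes1+\sum_{\ell=1}^d\big(Q_\ell\otimes a^{(\ell)}+Q_\ell^*\otimes a^{(\ell)*}\big).
\]

\begin{theorem}\label{thm:pencil}
Under Assumption~\ref{A}, the bounds \eqref{eq:main1}--\eqref{eq:main3} hold for $g(\ux_n)$ and $g(\uy_n)$, with respect to $\id_m\otimes E$ and $\tr_m\otimes\varphi$ and for $\Zb\in\bH^+(M_m(\B))$, when $A_1(x,y)$ is replaced by $m^2q^3B_1(x,y)$ and $A_2(x,y)$ by $8q^3B_2(x,y)$.
\end{theorem}

\subsection{Noncommutative polynomials}

Let $p$ be a selfadjoint polynomial of degree $r\ge1$ in $d$ indeterminates $\xi_1,\dots,\xi_d$ and their adjoints, with coefficients in $\B$. Write it as a sum of monomials $b_0\xi_{i_1}^{\epsilon_1}b_1\cdots\xi_{i_k}^{\epsilon_k}b_k$ with $k\le r$, and let $K$ be the sum of the numbers $2^k\|b_0\|\cdots\|b_k\|$ over those with $k\ge1$. Put
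\begin{gather*}
M_{x,y}=\|x\|+\|y\|+\sqrt n\max_{j,k}\|x_j^{(k)}\|_E+\sqrt n\max_{j,k}\|x_j^{(k)*}\|_E,\\
M=\max\{1,M_{x,y}\},\qquad C(\rho)=K(1+K\rho)^2M^{3r-3}.
\end{gather*}

\begin{theorem}\label{thm:poly}
Under Assumption~\ref{A}, for every $n$, every $\Zb\in\bH^+(\B)$ and $\rho=\|\Im(\Zb)^{-1}\|$,
\begin{equation}\label{eq:poly1}
\big\|E[G_{p(\ux_n)}(\Zb)]-E[G_{p(\uy_n)}(\Zb)]\big\|\le C(\rho)\,\rho^2B_1(x,y)\,n.
\end{equation}
In the $W^*$-case, for $z\in\C^+$ and $\epsilon>0$, also
\begin{align}
\big|\varphi[G_{p(\ux_n)}(z)]-\varphi[G_{p(\uy_n)}(z)]\big|&\le\frac{C(1/\Im(z))}{\Im(z)^2}B_2(x,y)\,n,\label{eq:poly2}\\
\frac1\pi\int_\R\big|\varphi[G_{p(\ux_n)}(t+i\epsilon)]-\varphi[G_{p(\uy_n)}(t+i\epsilon)]\big|\,dt&\le\frac{C(1/\epsilon)}{\epsilon}B_1(x,y)\,n.\label{eq:poly3}
\end{align}
\end{theorem}

\begin{remark}
(a) With $C_p=2\max\{1,K\}^3$ we have
\[
C(\rho)\rho^2\le C_pM^{3r-3}(1+\rho)^4,\qquad
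\frac{C(1/\epsilon)}{\epsilon}\le C_pM^{3r-3}\,\frac{1+\epsilon^2}{\epsilon^3}.
\]
So Theorem~\ref{thm:poly} gives the three bounds of \cite[Theorem 4.2]{BM}, with the exponents $8r_p$ and $6r_p$ there replaced by $3r-3$. Those bounds are stated for large $n$, with $M_{x,y}$ in place of $M$. For a fixed sequence of variables, $M=M_{x,y}$ once $n$ is large, unless all covariances vanish, in which case the left-hand sides are zero. Some lower bound on $M_{x,y}$ is unavoidable, as one sees by scaling the variables to zero for linear $p$.

(b) In \cite[Theorem 4.1]{BM} the constants for pencils are $m^3q^3$ and $d^3\max_\ell\|Q_\ell\|^3$. The second needs the factor $8$ that appears in Theorem~\ref{thm:pencil}. Indeed, take $\B=\C$, $m=d=n=1$, $Q_0=0$, $Q_1=1$, a selfadjoint $x$, and $y$ distributed as $-x$. Letting $z\to i\infty$ shows that the constant is at least $8|\varphi(x^3)|/\|x\|_{L^3}^3$. This tends to $8$ for $x=e-\varphi(e)$, where $e$ is a projection whose trace tends to $0$.

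(c) The applications in \cite{BM} to the multivariate CLT and to operator-valued matrices come from particular choices of $y$ in these theorems. We do not repeat them.
\end{remark}

\section{Two lemmas}\label{sec:lemmas}

The first lemma is the heart of the paper. Note that $f$ below is not assumed to be free from anything.

\begin{lemma}\label{lem:key}
Let $\cC,\D\subseteq\A$ be $*$-subalgebras that contain $\B$ and are free over $\B$. Let $u,v,w\in\cC$, and let $s_0,s_1,s_2\in\D$ be centered.
\begin{enumerate}
\item We have $E[us_1v]=0$ and $E[us_1vs_2w]=E\big[u\,E[s_1E[v]s_2]\,w\big]$.
\item Suppose that $\|s_0^*\|_E^2,\|s_1\|_E^2,\|s_2\|_E^2\le a_2$, and that $\|s_1bs_2\|_E^2\le a_4\|b\|^2$ for all $b\in\B$. Then, for every $f\in\A$,
\[
\big\|\Phi[us_0fs_1vs_2w]\big\|\le\sqrt{a_2(a_4+a_2^2)}\;\|u^*\|_\Phi\,\|f\|\,\|v\|\,\|w\|_\Phi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=E[v]$, $\zeta=v^\circ s_2w$ and $\K=\cC\cup\{\zeta\}$. Each element of $\K$ is a sum of an element of $\B$ and of alternating products of centered elements that begin in $\cC$; for $\zeta$, split $w=E[w]+w^\circ$. So if $\delta\in\D$ and $k,k'\in\K$, then $k^*\delta^\circ k'$ is a sum of alternating products of centered elements. By the definition of freeness,
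\begin{equation}\label{eq:rule}
E[k^*\delta k']=E\big[k^*E[\delta]k'\big],\qquad\text{and hence}\qquad\|\delta k\|_\Phi\le\|\delta\|_E\|k\|_\Phi.
\end{equation}
In particular $E[us_1v]=0$. Two applications of \eqref{eq:rule} also give
\begin{equation}\label{eq:orth}
E[c\,\delta\,\zeta]=E\big[(c\,E[\delta]\,v^\circ)\,s_2\,w\big]=0\qquad(c\in\cC,\ \delta\in\D).
\end{equation}
Now consider the decompositions
\[
vs_2w=(bs_2)w+\zeta,\qquad s_1vs_2w=(s_1bs_2)w+s_1\zeta.
\]
Multiplying the second on the left by $u$ and applying \eqref{eq:rule} and \eqref{eq:orth} completes the proof of (i).

By \eqref{eq:orth}, both decompositions are orthogonal for the inner product $E[a^*c]$. The first therefore gives $\|\zeta\|_\Phi\le\|vs_2w\|_\Phi\le\sqrt{a_2}\,\|v\|\,\|w\|_\Phi$, by \eqref{eq:rule}. The second, again by \eqref{eq:rule}, gives
\[
\|s_1vs_2w\|_\Phi^2\le\|s_1bs_2\|_E^2\|w\|_\Phi^2+\|s_1\|_E^2\|\zeta\|_\Phi^2\le(a_4+a_2^2)\,\|v\|^2\|w\|_\Phi^2.
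\]
Since $\|s_0^*u^*\|_\Phi\le\sqrt{a_2}\,\|u^*\|_\Phi$, part (ii) follows from \eqref{eq:CS}.
\end{proof}

The second lemma is needed only for polynomials. It is Voiculescu's inequality \cite{Voi86} in Junge's amalgamated form \cite[Proposition 7.1]{Junge}. We recall their proof, which requires no faithfulness of $E$.

\begin{lemma}\label{lem:norm}
In a reduced free product, centered elements $a_i\in\lambda_i(\A_i)$ satisfy
\[
\Big\|\sum_ia_i\Big\|\le\max_i\|a_i\|+\Big(\sum_i\|a_i\|_E^2\Big)^{1/2}+\Big(\sum_i\|a_i^*\|_E^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
On the free product Hilbert module, let $P_i$ be the projection onto the reduced words that begin with the index $i$. These projections are mutually orthogonal and commute with $\B$, and by construction $P_i^\perp aP_i^\perp=E[a]P_i^\perp$ for $a\in\lambda_i(\A_i)$. Hence $a_i=P_ia_iP_i+a_iP_i^\perp+P_i^\perp a_i$. The first terms sum to a block diagonal operator. The operators $a_iP_i^\perp=P_ia_iP_i^\perp$ have orthogonal ranges and norms at most $\|a_i\|_E$. The third terms are treated by taking adjoints.
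\end{proof}

\section{Proof in the operator-valued setting}\label{sec:proof}

We start with the usual passage to free copies, which serves for Section~\ref{sec:proofpoly} as well. In the reduced free product of $2n$ copies of $(\A,E,\B)$, replace $x_j$ by $\lambda_j(x_j)$ and $y_j$ by $\lambda_{n+j}(y_j)$. The $\B$-valued distribution of $x$ and that of $y$ are unchanged. So are all Cauchy transforms and $L^3$-norms in the statements, and operator norms do not increase. The $C^*$-algebra $\cC_j$ generated by $\B$ and the copies with index outside $\{j,n+j\}$ is free from each of the two remaining copies. It contains
\[
\uz_j=\sum_{i<j}x_i+\sum_{i>j}y_i.
\]
Since $\uz_j+x_j=\uz_{j+1}+y_{j+1}$, any function $F$ satisfies
\begin{equation}\label{eq:telescope}
F(\ux_n)-F(\uy_n)=\sum_{j=1}^n\big(F(\uz_j+x_j)-F(\uz_j+y_j)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a shift $b_0$ is present, include it in $\ux_n$, $\uy_n$ and every $\uz_j$. Let $\rho=\|\Im(\Zb)^{-1}\|$ and $R_j=G_{\uz_j}(\Zb)\in\cC_j$. Apply \eqref{eq:expansion} with $a=\uz_j$, once for $h=x_j$ and once for $h=y_j$. By Lemma~\ref{lem:key}(i), the first three terms have the same expectation in both cases. Thus \eqref{eq:telescope} gives
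\[
\Phi[G_{\ux_n}(\Zb)]-\Phi[G_{\uy_n}(\Zb)]=\sum_{j=1}^n\big(\Phi[W_j(x_j)]-\Phi[W_j(y_j)]\big),
\]
where $W_j(s)=R_j\,s\,G_{\uz_j+s}(\Zb)\,s\,R_j\,s\,R_j$. As $\alpha_2(y)=\alpha_2(x)$, Lemma~\ref{lem:key}(ii) shows that
\begin{equation}\label{eq:master}
\|\Phi[W_j(x_j)]\|+\|\Phi[W_j(y_j)]\|\le A_1(x,y)\,\rho^2\,\|R_j^*\|_\Phi\|R_j\|_\Phi.
\end{equation}

For \eqref{eq:main1}, take $\Phi=E$ in \eqref{eq:master} and bound each of the last two factors by $\rho$.

For \eqref{eq:main2}, take $\Zb=z$ and note that $|\varphi[W_j(s)]|\le\rho^4\|s\|_{L^3}^3$ by \eqref{eq:Holder}.

For \eqref{eq:main3}, take $\Phi=\varphi$ and $\Zb=t+i\epsilon$ in \eqref{eq:master}, and integrate using \eqref{eq:int}.
\end{proof}

\subsection{Linear matrix pencils: proof of Theorem~\ref{thm:pencil}}

Put $b_0=Q_0\otimes1$, $X_j=g(x_j)-b_0$ and $Y_j=g(y_j)-b_0$. The families $X$ and $Y$ satisfy the hypotheses of Theorem~\ref{thm:main} over $M_m(\B)$. A contraction in $M_m(\B)$ is a sum of $m^2$ tensors of a matrix unit with a contraction in $\B$. Multiplying out therefore gives
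\[
\alpha_2(X)\le q^2\beta_2(x),\qquad\alpha_4(X)\le m^4q^4\beta_4(x),\qquad\|X\|_{L^3}\le2q\|x\|_{L^3},
\]
and likewise for $Y$. Hence $A_1(X,Y)\le m^2q^3B_1(x,y)$ and $A_2(X,Y)\le8q^3B_2(x,y)$, and Theorem~\ref{thm:main} applies. \qed

\section{Proof in the multivariate setting: noncommutative polynomials}\label{sec:proofpoly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Pass to free copies as in Section~\ref{sec:proof}, and fix $j$. By Lemma~\ref{lem:norm} and the equality of covariances, the entries of $\uz_j$ have norm at most $M$. So do those of $x_j$ and $y_j$. Let
\[
h=p(\uz_j+x_j)-p(\uz_j),\qquad R=G_{p(\uz_j)}(\Zb)\in\cC_j,\qquad G=G_{p(\uz_j+x_j)}(\Zb).
\]
Multiplied out, $h$ is a sum of words in three kinds of letters: coefficients of $p$, \emph{old} letters (entries of $\uz_j$ and their adjoints), and \emph{new} letters (entries of $x_j$ and their adjoints). Each word has at least one new letter, and at most $r$ letters that are old or new. Call the product of the norms of its coefficients its \emph{weight}. The weights sum to at most $K$.

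Insert this into \eqref{eq:expansion}. For $\nu=1,2,3$, the term with $\nu$ factors $h$ becomes a sum of words of total weight at most $K^\nu$. Each of these begins and ends with $R$ and contains $\nu-1$ further resolvents.

\smallskip
\noindent\textbf{Words with one or two new letters.} These occur only for $\nu\le2$, so they do not contain $G$. They have the form $us_1v$ or $us_1vs_2w$, with $u,v,w\in\cC_j$ and new letters $s_1,s_2$. By Lemma~\ref{lem:key}(i) and Assumption~\ref{A}, their expectations do not change when $x_j$ is replaced by $y_j$. They therefore cancel in \eqref{eq:telescope}, as does the initial term $R$.

\smallskip
\noindent\textbf{Words with at least three new letters.} Cut such a word at its first new letter and at its last two:
\[
W=(Ru)\,s_0\,f\,s_1\,v\,s_2\,(wR).
\]
If $G$ occurs in $W$, it has one factor $h$ on its left and two on its right, so it lies inside $f$. Thus $u,v,w\in\cC_j$. Apart from $s_0,s_1,s_2$, at most $3r-3$ letters are old or new. If $W$ has weight $\omega$, it follows that
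\[
\|u\|\,\|f\|\,\|v\|\,\|w\|\le\omega\,M^{3r-3}\rho^{\nu-1}.
\]
Summed over all these words, the right-hand side is at most
\[
(K+K^2\rho+K^3\rho^2)M^{3r-3}\le C(\rho).
\]
Lemma~\ref{lem:key}(ii), with $a_2=\beta_2(x)$ and $a_4=\beta_4(x)$, and \eqref{eq:CS} now give
\begin{equation}\label{eq:polymaster}
\sum_W\|\Phi[W]\|\le C(\rho)\sqrt{\beta_2(x)\big(\beta_4(x)+\beta_2(x)^2\big)}\;\|R^*\|_\Phi\|R\|_\Phi.
\end{equation}
In the $W^*$-case, \eqref{eq:Holder} gives also
\begin{equation}\label{eq:polyHolder}
\sum_W|\varphi[W]|\le C(\rho)\,\rho^2\|x\|_{L^3}^3.
\end{equation}

The same estimates hold for $y_j$, and $\beta_2(y)=\beta_2(x)$. Add them and sum over $j$ in \eqref{eq:telescope}. Then \eqref{eq:polymaster} with $\Phi=E$ yields \eqref{eq:poly1}, and \eqref{eq:polyHolder} yields \eqref{eq:poly2}. Finally, \eqref{eq:polymaster} with $\Phi=\varphi$ and $\Zb=t+i\epsilon$, integrated by means of \eqref{eq:int}, yields \eqref{eq:poly3}.
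\end{proof}

\appendix

\section{A bound for the L\'evy distance}\label{sec:levy}

For a probability measure $\mu$ on $\R$, let $F_\mu$ be its distribution function and $\G_\mu(z)=\int(z-\lambda)^{-1}d\mu(\lambda)$. The L\'evy distance $L(\mu,\nu)$ is the infimum of all $\delta>0$ such that $F_\mu(t)\le F_\nu(t+\delta)+\delta$ and $F_\nu(t)\le F_\mu(t+\delta)+\delta$ for every $t$. For completeness we prove the smoothing inequality of \cite[Appendix B]{BM} that was used in Theorem~\ref{thm:clt}.

\begin{lemma}\label{lem:levy}
For every $\epsilon>0$,
\[
L(\mu,\nu)\le2\sqrt{\frac\epsilon\pi}+\frac1\pi\int_\R|\G_\mu(t+i\epsilon)-\G_\nu(t+i\epsilon)|\,dt.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the Cauchy law of scale $\epsilon$, and let $\delta=\sqrt{\epsilon/\pi}$. Each of the half-lines $(\delta,\infty)$ and $(-\infty,-\delta)$ has $\gamma$-measure at most $\epsilon/(\pi\delta)=\delta$. Hence $L(\mu,\mu*\gamma)\le\delta$, and likewise for $\nu$. The density of $\mu*\gamma$ is $-\frac1\pi\Im\G_\mu(t+i\epsilon)$, and $L(\mu*\gamma,\nu*\gamma)$ is at most the $L^1$-distance of the two densities. The triangle inequality finishes the proof.
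\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} O.~Arizmendi, M.~Banna and P.-L.~Tseng, \emph{Quantitative estimates for operator-valued and infinitesimal Boolean and monotone limit theorems}, arXiv:2211.08054.

\bibitem{BC} M.~Banna and G.~C\'ebron, \emph{Operator-valued matrices with free or exchangeable entries}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023); arXiv:1811.05373.

\bibitem{BM} M.~Banna and T.~Mai, \emph{Berry--Esseen bounds for the multivariate $\B$-free CLT and operator-valued matrices}, Trans. Amer. Math. Soc. \textbf{376} (2023). Numbers and constants refer to the revised version of arXiv:2105.02044.

\bibitem{CG} G.~P.~Chistyakov and F.~G\"otze, \emph{Limit theorems in free probability theory. I}, Ann. Probab. \textbf{36} (2008), 54--90.

\bibitem{DN} A.~Deya and I.~Nourdin, \emph{Invariance principles for homogeneous sums of free random variables}, Bernoulli \textbf{20} (2014); arXiv:1201.1753.

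\bibitem{FK} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{JL} D.~Jekel and W.~Liu, \emph{An operad of non-commutative independences defined by trees}, Dissertationes Math. \textbf{553} (2020); arXiv:1901.09158.

\bibitem{Junge} M.~Junge, \emph{Embedding of the operator space $OH$ and the logarithmic `little Grothendieck inequality'}, Invent. Math. \textbf{161} (2005), 225--286.

\bibitem{Kar} V.~Kargin, \emph{A proof of a non-commutative central limit theorem by the Lindeberg method}, Electron. Commun. Probab. \textbf{12} (2007), 36--50.

\bibitem{Lance} E.~C.~Lance, \emph{Hilbert $C^*$-Modules: A Toolkit for Operator Algebraists}, Cambridge University Press, 1995.

\bibitem{Lin} J.~W.~Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{15} (1922), 211--225.

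\bibitem{MaSa} M.~Maejima and N.~Sakuma, \emph{The Berry--Esseen estimate in the free central limit theorem}, arXiv:2608.05866.

\bibitem{MS} T.~Mai and R.~Speicher, \emph{Operator-valued and multivariate free Berry--Esseen theorems}, in: Limit Theorems in Probability, Statistics and Number Theory, Springer, 2013; arXiv:1202.2740.

\bibitem{Popa} S.~Popa, \emph{Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. \textbf{111} (1993), 375--405.

\bibitem{Shl} D.~Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem{Sp98} R.~Speicher, \emph{Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. \textbf{132} (1998), no.~627.

\bibitem{Sp07} R.~Speicher, \emph{On the rate of convergence and Berry--Esseen type theorems for a multivariate free central limit theorem}, arXiv:0712.2974.

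\bibitem{Voi85} D.~Voiculescu, \emph{Symmetries of some reduced free product $C^*$-algebras}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 556--588.

\bibitem{Voi86} D.~Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. \textbf{66} (1986), 323--346.

\bibitem{Voi95} D.~Voiculescu, \emph{Operations on certain non-commutative operator-valued random variables}, Ast\'erisque \textbf{232} (1995), 243--275.

\end{thebibliography}

\end{document}
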